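# A short proof of the trace formula for Sturm–Liouville operators perturbed by a measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkovskii and Nazarov found the regularized trace of a Sturm–Liouville operator with arbitrary regular boundary conditions, perturbed by a complex measure. We derive their formula from one expansion of the characteristic determinant, for all regular boundary conditions at once. We use no Green functions, no eigenfunction asymptotics and no earlier trace formula. The proof identifies the Cesàro means of the trace series, up to $o(1)$, for every measure without atoms at the endpoints. It also shows that the summability assertion of the original theorem needs correction, and determines exactly when it holds.

## 1. Introduction

### Setting

We work on $[0,1]$. Rescaling from $[a,b]$ multiplies every term of the trace formula by $(b-a)^2$, so nothing is lost.

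Let $Ly=-y''+py$, with complex $p\in L^1(0,1)$ and Birkhoff regular boundary conditions. Such conditions have one of the following normal forms [8, §4], where dots denote linear combinations of $y(0)$ and $y(1)$. The table also defines constants $A$ and $B$.

| Type | Conditions | Constants |
|---|---|---|
| (D) | $y(0)=y(1)=0$ | $A=B=-\frac14$ |
| (N) | $y'(0)+\dots=0,\quad y'(1)+\dots=0$ | $A=B=\frac14$ |
| (M) | $a_0y(0)+b_0y(1)=0,\quad a_1y'(0)+b_1y'(1)+\dots=0$ | $A=-B=\frac14\,\frac{a_1b_0-a_0b_1}{a_1b_0+a_0b_1}$ |

In type (M), regularity means $a_1b_0+a_0b_1\neq0$, and we put
$$\gamma=\frac{a_0a_1+b_0b_1}{a_1b_0+a_0b_1}.$$
The conditions are *strongly regular* except in type (M) with $\gamma=\pm1$.

As in [1], $q$ is a finite complex measure with no atoms at $0$ or $1$, normalized to have total mass zero. Let $Q(x)=q((0,x])$, let $h_j$ be the jumps of $Q$, and put $H=\sum_j h_j^2$.

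Let $\lambda_N$ and $\lambda_N(q)$ be the eigenvalues of $L$ and $L+q$, counted with algebraic multiplicity and ordered by modulus. We study the series $\sum_N(\lambda_N(q)-\lambda_N)$, its partial sums $s_N$, and their Cesàro means $\sigma_n=\frac1n\sum_{N\le n}s_N$.

### Known results

Gelfand and Levitan [3] summed this series for smooth $q$ and Dirichlet conditions. General regular conditions were treated by Shevchenko [11] for smooth $q$, and by Nazarov, Stolyarov and Zatitskiy [9] for integrable $q$ with some endpoint regularity. Savchuk and Shkalikov [10] found the term $-H/8$ for measures in the Dirichlet case.

The most general statement is due to Galkovskii and Nazarov [1, Theorem 2.1]. It asserts that if $Q'(0)$ and $Q'(1)$ exist, then the series is Cesàro summable to
$$V:=A\,Q'(0)+B\,Q'(1)-\frac18\sum_j h_j^2. \tag{1}$$

Their proof is the only one I know in this generality. It uses the equiconvergence theorem and Green function estimates of [9], the trace formula for smooth $q$, and a lemma from [10]. It then computes eigenfunctions in seven separate cases, with asymptotics as fine as $O(N^{-6})$. Their later paper [2], on operators of order at least three, avoids eigenfunctions but still rests on the Green function reduction and on the formula for smooth $q$.

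### Results

Read literally, the summability assertion of [1] is false; §5 gives counterexamples. (References to [1] are to its arXiv text.) One problem concerns the endpoint hypothesis. The others occur only in type (M) with real $\gamma$ and $|\gamma|\ge1$. There the large eigenvalues come in pairs whose values of $|\lambda|^{1/2}$ differ by $o(1)$, and we use two conventions.

* If $\gamma=\pm1$, the two terms of each pair are added first, and $\sigma_n$ denotes the Cesàro means of this bracketed series. This is the summation used in [1, Theorem 2.4] and in [2].
* If $\gamma$ is real and $|\gamma|>1$, each pair has one member in the upper half-plane and one in the lower. We always list the upper one first, or always the lower. No brackets are used.

Define a measure $\rho$ on $(0,1)$ and its Fejér integrals $F_n$ by
$$\int f\,d\rho=\int\big(Af(x)+Bf(1-x)\big)\,q(dx),\qquad F_n=\int\Phi_n\,d\rho,\qquad \Phi_n(x)=\frac{2\sin^2\pi nx}{\pi^2nx^2}.$$

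**Theorem 1.** *With no differentiability assumption on $Q$,*
$$\sigma_n=F_n-\frac H8+o(1)$$
*for strongly regular conditions. For the other regular conditions the same holds with $F_{2n}$ in place of $F_n$.*

*If the two conventions are dropped, then in the cases they concern*
$$\frac1n\sum_{N\le n}s_N=F_n-\frac H8+\frac1n{\sum_{N\le n}}'\big(\lambda_N(q)-\lambda_N\big)+o(1), \tag{2}$$
*where $\sum'$ runs over the first index of each pair.*

**Theorem 2 (the trace formula).** *Suppose that $Q'(0)$ and $Q'(1)$ exist.*

*(a) We have $\frac1n\sum_{N\le n}|\sigma_N-V|^2\to0$. In particular, $\sigma_n\to V$ along a set of density one, and the Cesàro sum equals $V$ whenever it exists.*

*(b) The whole sequence $\sigma_n$ tends to $V$ if*
$$|q|\big((0,x]\cup[1-x,1)\big)=O(x). \tag{3}$$

Part (a) has exactly the hypotheses of [1]. Condition (3) holds if $q$ has a bounded density near the endpoints, or has constant sign near each of them. It also holds if $Q(x)/x$ and $Q(x)/(1-x)$ have bounded variation, as assumed in [9] and for even orders in [2]. It cannot simply be omitted (§5). Theorem 1 gives a necessary and sufficient condition for the literal assertion of [1], so it covers every instance in which that assertion is true.

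### What is new

The main novelty is the proof. One formula, (6) below, covers all regular conditions, and $H$ appears as the mass that $q\otimes q$ gives to the diagonal. As far as I know, Theorem 1 in this generality, Theorem 2(a) and the corrections to [1] are also new.

Computing traces by contour integration of a characteristic function is classical [6, 7]. The device of moving an arc to half-lines and averaging a geometric progression appears in [2]. The arguments of §4 are standard in Fourier analysis, going back to Fejér, Lebesgue, and Hardy and Littlewood (see [12]); we give them in full.

## 2. The characteristic determinant

Let $\mu$ be a finite complex measure on $(0,1)$; we shall take $\mu=p$ and $\mu=p+q$. Write $\lambda=-k^2$ and $\varphi(x)=k^{-1}\sinh kx$. The equation $-y''+\mu y=\lambda y$ is equivalent to
$$y(x)=y(0)\varphi'(x)+y'(0)\varphi(x)+\int_{(0,x)}\varphi(x-t)\,y(t)\,\mu(dt). \tag{4}$$
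Iteration of (4) converges, because the simplex $\{x_1<\dots<x_n\}$ has $|\mu|^{\otimes n}$-measure at most $\|\mu\|^n/n!$. Let $y_1,y_2$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $0$. They are entire in $\lambda$, and their Wronskian is $1$.

Let $\Delta_\mu$ be the determinant of the two boundary forms evaluated on $y_1,y_2$. Its zeros in $\lambda$, with multiplicity, are the eigenvalues. This textbook fact [8, §2] uses only the unique solvability and analyticity of the Cauchy problem.

Let $J_{ij}$ be the minors of the $2\times4$ matrix of the boundary conditions, with columns ordered as $y(0),y'(0),y(1),y'(1)$. Put
$$J=J_{12}+J_{34},\qquad W(X,Y)=J_{13}-J_{23}X+J_{14}Y-J_{24}XY.$$
The Cauchy–Binet formula gives
$$\Delta_\mu=J+J_{13}y_2(1)-J_{23}y_1(1)+J_{14}y_2'(1)-J_{24}y_1'(1).$$
Thus $\Delta_0=J+(W(\partial,\partial)\varphi)(1)$. Inserting the iterates of (4), we get
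$$\Delta_\mu=\Delta_0+\sum_{n\ge1}\ \int\limits_{x_1<\dots<x_n} W(\partial_\xi,\partial_\zeta)\big[\varphi(\xi)\varphi(\zeta)\big]\Big|_{\xi=x_1,\ \zeta=1-x_n}\ \prod_{j=1}^{n-1}\varphi(x_{j+1}-x_j)\,d\mu^{\otimes n}. \tag{5}$$

Normalize by setting $D_\mu=2ke^{-k}\Delta_\mu/W(k,k)$, and introduce the rational functions
$$\alpha=-\frac{W(-k,k)}{W(k,k)},\quad \beta=-\frac{W(k,-k)}{W(k,k)},\quad \varepsilon=-\frac{W(-k,-k)}{W(k,k)},\quad \tau=\frac{2kJ}{W(k,k)}.$$
Writing $\varphi(x)=(e^{kx}-e^{-kx})/2k$ turns (5) into
$$D_\mu=D_0+\sum_{n\ge1}\frac{I_n(\mu)}{(2k)^n},\qquad D_0=1+\tau e^{-k}+\varepsilon e^{-2k}, \tag{6}$$
where, with $u=e^{-2kx_1}$ and $v=e^{-2k(1-x_n)}$,
$$I_n(\mu)=\int\limits_{x_1<\dots<x_n}(1+\alpha u+\beta v-\varepsilon uv)\prod_{j=1}^{n-1}\big(1-e^{-2k(x_{j+1}-x_j)}\big)\,d\mu^{\otimes n}.$$

The normal forms give:

* in type (D), $W=1$ and $J=0$;
* in type (N), $W=-XY+$ terms of lower degree;
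* in type (M), $W=a_1b_0X+a_0b_1Y+\text{const}$ and $J=a_0a_1+b_0b_1$.

So in every type $\alpha=4A+O(1/k)$ and $\beta=4B+O(1/k)$. Up to $O(1/k)$, the pair $(\tau,\varepsilon)$ is $(0,-1)$ in types (D) and (N), and $(2\gamma,1)$ in type (M). Accordingly, put
$$E(k)=1-e^{-2k},\ \ \nu=1\quad\text{in (D), (N)};\qquad E(k)=1+2\gamma e^{-k}+e^{-2k},\ \ \nu=2\quad\text{in (M)}.$$

Let $\omega=\pi\nu$. The function $E$ has period $i\omega$ and $\nu$ zeros per period. Its zero set $Z$ satisfies $Z=-Z$ and lies in a strip $|\operatorname{Re}k|<c$. For large $k$ with $\operatorname{Re}k\ge-c$ we have $|I_n(\mu)|\le C^n$, so
$$D_\mu(k)=E(k)+O(1/k). \tag{7}$$

**Lemma 3.** *Let $k$ be large, with $\operatorname{Re}k\ge-c$, and at least a fixed positive distance from $Z$. Then, with the principal logarithm,*
$$\Lambda(k):=2k\log\frac{\Delta_{p+q}}{\Delta_p}=\frac4{E(k)}\int e^{-2kx}\rho(dx)+\frac{\chi(k)}k,$$
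*where $\chi$ is bounded and $\chi(k)\to-H/4$ as $\operatorname{Re}k\to+\infty$.*

*Proof.* For such $k$ the function $1/E$ is bounded, because $E$ is periodic and tends to $1$ as $\operatorname{Re}k\to+\infty$. By (7), $1/D_0$ is bounded too. Taking the logarithm in (6) gives
$$2k\log\frac{D_\mu}{D_0}=\frac{I_1(\mu)}{D_0}+\frac1{4k}\left[\frac{2I_2(\mu)}{D_0}-\frac{I_1(\mu)^2}{D_0^2}\right]+O(k^{-2}). \tag{8}$$
The bracket is bounded. As $\operatorname{Re}k\to+\infty$, the function $D_0$ and the integrands of $I_1,I_2$ tend to $1$. By dominated convergence, the bracket tends to
$$2\mu^{\otimes2}\{x_1<x_2\}-\mu^{\otimes2}\big((0,1)^2\big)=-\mu^{\otimes2}\{x_1=x_2\}=-\sum_x\mu(\{x\})^2.$$
This equals $-H$ for $\mu=p+q$ and $0$ for $\mu=p$.

Now subtract (8) for $p$ from (8) for $p+q$. Since $I_1$ is linear, $uv=e^{-2k}$ when $n=1$, and $q$ has mass zero,
$$I_1(p+q)-I_1(p)=\alpha\int e^{-2kx}q(dx)+\beta\int e^{-2k(1-x)}q(dx).$$
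Both integrals are bounded and tend to $0$ as $\operatorname{Re}k\to+\infty$. It remains to substitute $\alpha/D_0=4A/E+O(1/k)$ and $\beta/D_0=4B/E+O(1/k)$. ∎

## 3. Proof of Theorem 1

For two sequences, write $X_m\approx Y_m$ if the arithmetic means of $X_m-Y_m$ tend to zero. This relation ignores finitely many terms and is preserved by a shift of the index.

**Lemma 4.** *For every bounded Borel function $g$ on $(0,1)$,*
$$\int e^{\pm2i\omega mx}g(x)\,\rho(dx)\approx0.$$

*Proof.* The means of $e^{\pm2i\omega mx}$ are bounded by $1$ and tend to $0$ unless $e^{2i\omega x}=1$. In $(0,1)$ that happens only in type (M), at $x=\frac12$. But then $\rho(\{\frac12\})=(A+B)\,q(\{\frac12\})=0$. Dominated convergence finishes the proof. ∎

### Step 1. Partial sums as contour integrals

Choose $r$ so that the line $\operatorname{Im}k=r$ misses $Z$, and put $R_m=r+\omega m$. Let $\kappa_1,\dots,\kappa_\nu$ be the zeros of $E$ with $r<\operatorname{Im}k<r+\omega$, ordered by imaginary part. From now on $m$ is large.

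By (7), every large eigenvalue of either operator is $-k^2$ with $|\operatorname{Re}k|<c$ and $\operatorname{Im}k>0$. Also $D_\mu(k+i\omega m)\to E(k)$ uniformly on a period rectangle. By Hurwitz's theorem, the eigenvalues with $R_m^2\le|\lambda|<R_{m+1}^2$ are therefore
$$-\big(\kappa_j+i\omega m+o(1)\big)^2,\qquad j=1,\dots,\nu. \tag{9}$$

In type (M) the $\kappa_j$ solve $\cosh k=-\gamma$, so $\kappa_2\equiv-\kappa_1\pmod{2\pi i}$. They coincide exactly when $\gamma=\pm1$. They have equal imaginary parts exactly when $\gamma$ is real and $|\gamma|\ge1$. This gives the pairs described in §1.

Consider the region
$$\Omega_m=\{k:\ \operatorname{Re}k\ge0,\ |k|\ge R_m,\ |\operatorname{Im}k|\le R_m\}.$$
It is bounded by two horizontal half-lines and the right semicircle $\Gamma_m$ from $-iR_m$ to $iR_m$. It stays a fixed distance from $Z$, because its points with $\operatorname{Re}k\le c+1$ lie within $O(1/m)$ of the lines $\operatorname{Im}k=\pm R_m$.

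As $k$ runs over $\Gamma_m$, the point $\lambda=-k^2$ runs once counterclockwise around $|\lambda|=R_m^2$. On this circle $\Delta_{p+q}/\Delta_p=1+O(1/m)$ by (7). Hence the two operators have equally many eigenvalues inside it. By (9), this number is $\nu m+N_0$ for a fixed integer $N_0$. The residue theorem and integration by parts give
$$S_m:=s_{\nu m+N_0}=\frac1{2\pi i}\oint\lambda\,d\log\frac{\Delta_{p+q}}{\Delta_p}=\frac1{2\pi i}\int_{\Gamma_m}\Lambda(k)\,dk. \tag{10}$$

Insert Lemma 3. The term $\chi(k)/k$ contributes $\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\chi(R_me^{i\theta})\,d\theta$, which tends to $-H/8$ by dominated convergence. Thus
$$S_m=\frac2{\pi i}\int\left(\int_{\Gamma_m}\frac{e^{-2kx}}{E(k)}\,dk\right)\rho(dx)-\frac H8+o(1). \tag{11}$$

### Step 2. Averaging removes $E$

Write $1/E=1+w$. The term $1$ contributes $T(R_m)$ to (11), where
$$T(t)=\int\frac{2\sin2tx}{\pi x}\,\rho(dx).$$
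The function $w$ is $i\omega$-periodic, and on $\Omega_m$ it is holomorphic and $O(e^{-\operatorname{Re}k})$. Cauchy's theorem moves $\Gamma_m$ to the two half-lines:
$$\int_{\Gamma_m}e^{-2kx}w(k)\,dk=e^{2iR_mx}\int_0^\infty e^{-2tx}w(t-ir)\,dt-e^{-2iR_mx}\int_0^\infty e^{-2tx}w(t+ir)\,dt.$$
The last two integrals are bounded in $x$ and independent of $m$. Lemma 4 therefore gives $S_m\approx T(R_m)-H/8$.

Put $f_N=\frac1\pi\int_{\pi(N-1)}^{\pi N}T(t)\,dt$. Direct integration shows that
$$\frac{f_1+\dots+f_n}{n}=F_n.$$
For any fixed integer $j$, apply Lemma 4 to the bounded functions
$$g_\pm(x)=\int_{\pi(j-1)}^{\pi j}\frac{e^{\pm2irx}-e^{\pm2itx}}{x}\,dt.$$
It yields $T(R_m)\approx f_{\nu m+j}$. Hence
$$S_m\approx f_{\nu m+j}-\frac H8\qquad\text{for every fixed }j\in\mathbb Z. \tag{12}$$

### Step 3. Conclusion

If $\nu=1$, then (12) with $j=N_0$ is the theorem. So let $\nu=2$.

The $m$-th partial sum of the bracketed series is $S_{m+m_0}$ for a fixed $m_0$. By (12),
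$$S_{m+m_0}\approx\tfrac12(f_{2m-1}+f_{2m})-H/8.$$
Its means are thus $F_{2n}-H/8+o(1)$, as claimed.

Without brackets, the partial sums are alternately $S_m$ and $S_m+\delta_m$, where $\delta_m$ is the term of the series with index $2m+N_0+1$. Using (12) with $j=N_0$ and $j=N_0+1$, we obtain
$$\frac1n\sum_{N\le n}s_N=F_n-\frac H8+\frac1n\sum_{2m+N_0<n}\delta_m+o(1).$$
This proves (2).

It remains to show that $\delta_m\approx0$ in the strongly regular case $\kappa_1\ne\kappa_2$. Both operators list first the eigenvalue with $j=1$ in (9). This follows from the ordering by modulus if $\operatorname{Im}\kappa_1<\operatorname{Im}\kappa_2$; otherwise it is our convention, with $\kappa_1$ labelled accordingly. Apply the computation (10) to a circle of small fixed radius about $\kappa_1+i\omega m$. Lemmas 3 and 4 give
$$\delta_m=\frac1{2\pi i}\oint\Lambda(k)\,dk=\frac4{E'(\kappa_1)}\int e^{-2i\omega mx}e^{-2\kappa_1x}\rho(dx)+O(1/m)\approx0.\qquad∎$$

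## 4. Proof of Theorem 2

Let $\ell=AQ'(0)+BQ'(1)$ and $\rho_0=\rho-\ell\,dx$. By hypothesis,
$$\rho_0((0,x])=x\,\eta(x),\qquad\text{with $\eta$ bounded and }\eta(0+)=0.$$
The kernels $\Phi_N$ are nonnegative, tend to zero uniformly away from $0$, and satisfy $\int_0^1\Phi_N\,dx\to1$. Hence
$$G_N:=\int\Phi_N\,d\rho_0=F_N-\ell+o(1).$$
By Theorem 1, it suffices to prove $\sum_{N\le n}|G_N|^2=o(n)$ for (a), and $G_N\to0$ for (b). We use
$$x\Phi_N'(x)=\frac{2\sin2\pi Nx}{\pi x}-2\Phi_N(x),\qquad|x\Phi_N'(x)|\le8N.$$

**(a)** Since $\Phi_N(1)=0$, integration by parts gives
$$G_N=2\int_0^1\Phi_N\,\eta\,dx-\frac2\pi\int_0^1\frac{\eta(x)}x\sin2\pi Nx\,dx.$$
The first term tends to zero. For $N\le n$, split the second integral at $1/n$. The part over $(0,1/n)$ has modulus at most $2\pi\sup_{(0,1/n)}|\eta|$, which tends to zero. For the other part, Bessel's inequality gives
$$\sum_{N}\left|\int_{1/n}^1\frac{\eta(x)}x\sin2\pi Nx\,dx\right|^2\le\int_{1/n}^1\frac{|\eta(x)|^2}{x^2}\,dx=o(n).$$
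This proves (a).

**(b)** By (3), $|\rho_0|((0,x])\le Cx$. Fix a positive integer $M$ and let $N>M$. Since $\Phi_N(M/N)=0$, integration by parts gives
$$\left|\int_{(0,M/N]}\Phi_N\,d\rho_0\right|\le8M\sup_{(0,M/N]}|\eta|\to0.$$
Also $\Phi_N(x)\le1/(Nx^2)$, so the interval $(2^jM/N,\,2^{j+1}M/N]$ contributes at most $2^{1-j}C/M$ for each $j\ge0$. Thus $\limsup|G_N|\le4C/M$. Let $M\to\infty$. ∎

## 5. Why the original statement needs correction

This section is not used in the proofs above.

**Brackets are needed when $\gamma=\pm1$.** Take periodic conditions, $p=0$ and $q=\delta(x-\frac12)-1$. Then $A=B=0$ and $V=-\frac18$. The unperturbed eigenvalues are $\lambda_1=0$ and $\lambda_{2m}=\lambda_{2m+1}=(2\pi m)^2$.

The eigenfunctions of $L+q$ that are odd about $\frac12$ are $\sin2\pi mx$, with eigenvalues $(2\pi m)^2-1$. The even ones have eigenvalues $z^2-1$, where $z>0$ and $2z\tan(z/2)=1$. There is one such $z$ in each interval $(2\pi m,2\pi m+\pi)$, $m\ge0$, and there are no others. Hence
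$$\lambda_{2m}(q)-\lambda_{2m}=-1\qquad\text{for all }m\ge1.$$
By (2), the Cesàro sum without brackets is $-\frac18-\frac12\neq V$. The step that fails in [1] is the claim, at the end of its §5, that $\lambda_N(q)-\lambda_N\to0$. When the terms do tend to zero, (2) shows that the brackets in Theorem 2 can be removed.

**An order must be fixed when $\gamma$ is real and $|\gamma|>1$.** Take $p=q=0$ and the conditions $y(0)=0$, $2y'(0)+y'(1)=0$, so that $\gamma=2$. The members of each pair are complex conjugates, so their moduli do not determine their order. Breaking the ties in opposite ways in the two lists produces terms of size comparable to $N$, by (9). Such a series is not Cesàro summable.

**Differentiability alone does not give convergence of the whole sequence $\sigma_n$.** This reflects a classical phenomenon for Fejér means, going back to Hahn [4].

Take Dirichlet conditions and $p=0$. Let $\mathcal X$ be the space of real absolutely continuous functions $Q$ on $[0,1]$ that vanish on $[\frac12,1]$ and satisfy $Q(x)=o(x)$ at $0$. It is a Banach space with the norm $\|Q'\|_{L^1}+\sup|Q(x)|/x$. For each $Q\in\mathcal X$, the potential $q=Q'$ satisfies the hypotheses of [1], with $V=0$. Each $F_n$ is a bounded linear functional on $\mathcal X$.

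For an integer $M\ge2$ and $n=M^2$, let $Q(x)=x\sin2\pi nx$ on $[0,1/M]$ and $Q=0$ elsewhere. Its norm is at most $1/M+\pi+1<5$. The substitution $t=nx$ gives
$$F_n=-\frac1{2\pi^2}\int_0^M\frac{\sin^2\pi t}{t^2}\big(\sin2\pi t+2\pi t\cos2\pi t\big)\,dt+O(1/n)=\frac{\log M}{4\pi}+O(1),$$
because $\sin^2\pi t\,\cos2\pi t$ has mean value $-\frac14$.

By the Banach–Steinhaus theorem [5], the sequence $F_n$ is unbounded for some $Q\in\mathcal X$. By Theorem 1, so is $\sigma_n$. The step that fails in [1] is its Proposition 4.1. So in Theorem 2(a), mean-square convergence cannot be replaced by ordinary convergence, even for real $q\in L^1$.

## References

1. E. D. Galkovskii, A. I. Nazarov, *A general trace formula for the differential operator on a segment with the last coefficient perturbed by a finite signed measure*, arXiv:1612.02410; St. Petersburg Math. J. 30 (2019), 411–427.
2. E. D. Galkovskii, A. I. Nazarov, *A trace formula for higher order ordinary differential operators*, Sb. Math. 212 (2021), 676–697; arXiv:1905.08558.
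3. I. M. Gelfand, B. M. Levitan, *On a simple identity for the eigenvalues of a second-order differential operator*, Dokl. Akad. Nauk SSSR 88 (1953), 593–596.
4. H. Hahn, *Über Fejérs Summierung der Fourierschen Reihe*, Jahresber. Deutsch. Math.-Verein. 25 (1916).
5. S. Banach, H. Steinhaus, *Sur le principe de la condensation de singularités*, Fund. Math. 9 (1927), 50–61.
6. B. M. Levitan, *Calculation of the regularized trace for the Sturm–Liouville operator*, Uspekhi Mat. Nauk 19:1 (1964), 161–165.
7. V. B. Lidskii, V. A. Sadovnichii, *Regularized sums of zeros of a class of entire functions*, Funct. Anal. Appl. 1 (1967), 133–139.
8. M. A. Naimark, *Linear Differential Operators*, 2nd ed., Nauka, Moscow, 1969.
9. A. I. Nazarov, D. M. Stolyarov, P. B. Zatitskiy, *The Tamarkin equiconvergence theorem and a first-order trace formula for regular differential operators revisited*, J. Spectr. Theory 4 (2014), 365–389.
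10. A. M. Savchuk, A. A. Shkalikov, *Trace formula for Sturm–Liouville operators with singular potentials*, Math. Notes 69 (2001), 387–400. See also A. M. Savchuk, Russian Math. Surveys 55 (2000), 1168–1169.
11. R. F. Shevchenko, *On the trace of a differential operator*, Soviet Math. Dokl. 6 (1965), 1183–1186.
12. A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge University Press, 1959.
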